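\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Core stability and prosperity]{Core stability is not a strong prosperity property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Largeness of the core and extendability, the classical sufficient conditions
for the core of a cooperative game to be a von Neumann--Morgenstern stable
set, are preserved when the worth of the grand coalition increases. Whether
core stability itself is preserved is a question going back to van Gellekom,
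Potters and Reijnierse (1999). We show that it is not. The counterexample is
totally balanced and has six players, the least possible number. We then
determine all the ways in which stability can depend on the worth of the grand
coalition. The sets of worths at which the core of a game is stable are exactly
the finite unions of intervals that are bounded below and unbounded above, and
a union of $m$ intervals is realized with $O(\log m)$ players.
\end{abstract}

\maketitle

\section{Introduction}

Stable sets~\cite{vNM} and the core~\cite{Gillies} are the two oldest solution
concepts for cooperative games with transferable utility. Stable sets may be
numerous and may fail to exist~\cite{Lucas}. The core is a single polytope, but
it need not dominate the outcomes it excludes. When the core is itself a stable
set, it is the only one, and both difficulties disappear. Much work has
therefore been devoted to recognizing games with a stable core.

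Figure~\ref{fig:known} shows the main sufficient conditions:
convexity~\cite{Shapley}, largeness of the core~\cite{Sharkey},
extendability\footnote{A game is extendable if every core element of every
subgame is the restriction of a core element of the game.}~\cite{KS} and its
vital-exact weakening~\cite{SS}. Stability is equivalent to largeness for
symmetric games~\cite{BRP} and for games with at most five players~\cite{EF}.
It has been characterized for assignment games~\cite{SR} and, through a nested
balancedness condition, for arbitrary games~\cite{GS}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={draw,font=\scriptsize,align=center}]
\node (c) at (0,0) {Convex};
\node (l) at (2.3,0) {Large core};
\node (e) at (4.9,0) {Extendable};
\node (v) at (7.6,0) {Vital-exact\\ extendable};
\node (s) at (10.3,0) {Stable core};
\draw[->] (c) -- (l); \draw[->] (l) -- (e);
\draw[->] (e) -- (v); \draw[->] (v) -- (s);
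\end{tikzpicture}
\caption{Implications between properties of games with a non-empty core.}
\label{fig:known}
\end{figure}

Van Gellekom, Potters and Reijnierse~\cite{GPR} compared such conditions by
raising the worth of the grand coalition while keeping all other worths fixed.
Largeness and extendability appear at some point of this process and are never
lost afterwards. A property behaving in this way is called a \emph{(strong)
prosperity property}, and it is described by a single threshold. It follows that
the core is stable whenever the grand coalition is rich enough. This leaves the
question of whether a stable core can become unstable along the way, that is,
whether core stability is a strong prosperity property. To our knowledge the
question has remained open. The closest result is that of
Est\'evez-Fern\'andez~\cite{EF}, which gives a positive answer for at most five
players.

We show that the answer is negative from six players on, and we describe
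completely the sets of worths at which the core of a game can be stable.
Section~\ref{sec:sets} defines these \emph{stability sets} and establishes the
restrictions they obey. Section~\ref{sec:loss} presents a six-player game whose
stability set is $[21,22]\cup[26,\infty)$, within a family of games whose
stability sets can be computed. Section~\ref{sec:char} shows that stability can
also fail at one isolated worth, and concludes that every set of the form found
in Section~\ref{sec:sets} occurs. The two longest proofs are given in the
appendix.

Throughout, $N$ is a set of $n\ge2$ players. We write $x(S)=\sum_{i\in S}x_i$
and $a^+=\max(a,0)$, and $\one$ is the all-ones vector. Intervals may be open,
half-open, closed, unbounded or reduced to a point.

\section{Stability sets}\label{sec:sets}

A game is a mapping $v:2^N\to\R$ with $v(\emptyset)=0$. For $t\in\R$, let $v_t$
be the game obtained from $v$ by replacing $v(N)$ with $t$. The \emph{upper
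core}
\[
U=\{x\in\R^N \mid x(S)\ge v(S)\text{ for all }S\subsetneq N\}
\]
does not depend on $t$. The imputation set and the core of $v_t$ are
\begin{align*}
I_t&=\{y\in\R^N \mid y(N)=t,\ y_i\ge v(\{i\})\text{ for all }i\in N\},\\
C_t&=\{x\in U \mid x(N)=t\}.
\end{align*}
An imputation $x$ \emph{dominates} an imputation $y$ via a non-empty coalition
$S\subsetneq N$ if $x(S)\le v(S)$ and $x_i>y_i$ for all $i\in S$. We abbreviate
the last condition to ``$x>y$ on $S$''. Core elements are never dominated.

\begin{defn}
The core $C_t$ is \emph{stable} if it is non-empty and every element of
$I_t\setminus C_t$ is dominated by an element of $C_t$. The \emph{stability
set} of $v$ is
\[
\Sigma(v)=\{t\in\R \mid C_t\text{ is stable}\}.
\]
\end{defn}

The prosperity question asks whether $\Sigma(v)$ is always a half-line. Note
that adding an additive game $S\mapsto c(S)$ to $v$ translates $\Sigma(v)$ by
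$c(N)$.

\subsection{General form}

The next proposition lists the restrictions on stability sets. The existence of
a half-line in $\Sigma(v)$ is known~\cite{GPR}, and the rest is an application
of linear programming duality. The proof is in the appendix.

\begin{prop}\label{prop:form}
For every game $v$ with $n$ players, $\Sigma(v)$ is bounded below, contains a
half-line, and is a union of at most $2^{O(n^3)}$ intervals. Each of its
boundary points is a rational linear combination of the worths $v(S)$,
$S\subsetneq N$.
\end{prop}

\subsection{Games with at most five players}

The core $C_t$ is \emph{large} if, for every $y\in U$ with $y(N)\ge t$, there is
an $x\in C_t$ with $x\le y$. Est\'evez-Fern\'andez~\cite{EF} proved that a
non-empty core of a game with at most five players is stable if and only if it
is large. This has the following consequence, which we need only to see that our
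counterexample is minimal.

\begin{prop}\label{prop:five}
If $n\le5$, then $\Sigma(v)$ is a half-line.
\end{prop}

\begin{proof}
Let $t\in\Sigma(v)$ and $t'>t$. Then $C_t$ is large and $C_{t'}\ne\emptyset$. If
$y\in U$ and $y(N)\ge t'$, there is an $x\in C_t$ with $x\le y$. The segment
from $x$ to $y$ meets $C_{t'}$ at a point below $y$. So $C_{t'}$ is large, and
therefore stable.
\end{proof}

\subsection{Games generated by a list of coalitions}

Our games are described by a list of proper coalitions $B$, called
\emph{generators}, each having at least two members and a worth $w(B)>0$. A
vector $x$ \emph{satisfies} $B$ if $x(B)\ge w(B)$, and \emph{violates} it
otherwise. The \emph{generated game} is
\[
v(S)=\min\{x(S)\mid x\in\R^N_+\text{ satisfies all generators}\},
\qquad S\subseteq N.
\]
This is the totally balanced cover of Shapley and Shubik~\cite{ShSh}. Singletons
have worth $0$, and $U$ is the set of non-negative vectors satisfying all
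generators. The restriction to $S$ of a minimizer lies in the core of the
subgame on $S$. Hence $v_t$ is totally balanced\footnote{A game is totally
balanced if all its subgames have non-empty cores. Such a game is
superadditive.} for every $t\ge v(N)$. Only generators matter for domination by
the core.

\begin{lem}\label{lem:dom}
In a generated game, $y\in I_t$ is dominated by an element of $C_t$ if and only
if there are a generator $B$ and a vector $x$ such that
\begin{equation}\label{eq:dom}
x\in U,\qquad x(N)\le t,\qquad x(B)=w(B),\qquad x>y\text{ on }B.
\end{equation}
\end{lem}

\begin{proof}
Given~\eqref{eq:dom}, add $t-x(N)$ to the payoff of a player outside $B$. Since
$w(B)\le v(B)$, the resulting element of $C_t$ dominates $y$ via $B$.

Conversely, let $x\in C_t$ dominate $y$ via $S$. Then $x(S)=v(S)$ and $x>0$ on
$S$. Suppose that $x(B)>w(B)$ for all generators $B\subseteq S$. Lowering $x$
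slightly on $S$ and raising it enough outside $S$ gives an $x'\in U$ with
$x'(S)<v(S)$, which is impossible. So \eqref{eq:dom} holds for some generator
$B\subseteq S$.
\end{proof}

Note that \eqref{eq:dom} can only hold for a generator violated by $y$.

\section{The loss of stability}\label{sec:loss}

\subsection{A six-player game}

The mechanism is best seen on an example.

\begin{exmp}\label{ex:six}
Let $N=\{p,q,a,a',b,b'\}$, and let $v$ be generated as follows:
\[
\begin{array}{c|ccccccc}
B&\{p,q\}&\{a,a'\}&\{b,b'\}&\{p,a\}&\{q,b\}&\{p,a,b\}&\{q,a,b\}\\ \hline
w(B)&7&7&7&5&5&6&6
\end{array}
\]
The first three generators partition $N$, and $v(N)=21$. Take $t=24$ and the
imputation
\[
y_p=y_q=5,\qquad y_a=y_b=0,\qquad y_{a'}=y_{b'}=7.
\]
It violates the two triples and no other generator. Suppose that \eqref{eq:dom}
holds for $B=\{p,a,b\}$. Since $x(B)=6$ and $x$ satisfies $\{q,a,b\}$, we have
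$x_q\ge x_p>5$. Hence $x(N)>10+7+7=24$, a contradiction. The other triple is
symmetric, so $C_{24}$ is not stable.

Now let $t\ge21$ be arbitrary. The same argument applies to an imputation that
gives $z=(t-14)/2$ to each of $p$ and $q$ and violates only the triples. Such an
imputation must give at least $(5-z)^+$ to each of $a$ and $b$. It exists
exactly when $z+2(5-z)^+<6$, that is, when $22<t<26$. We shall see that the core
is stable for all other $t\ge21$.
\end{exmp}

Thus, when $p$ and $q$ both gain a unit, $a$ and $b$ can both lose one, and the
triples become poorer. This is how additional wealth creates an undominated
imputation outside the core.

\subsection{A family of games}

We now replace $\{p,q\}$ by an arbitrary finite set $Z$ with at least two
elements, and allow several mechanisms of this kind to act at once.

\begin{defn}
A \emph{test} $\tau$ on $Z$ consists of two finite lists
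$(T_i,\theta_i)_{i\in I}$ and $(P_j,r_j)_{j\in J}$, with $|I|\ge2$ and
$J\ne\emptyset$. The $T_i$ and $P_j$ are non-empty proper subsets of $Z$, and
the $\theta_i$ and $r_j$ are positive numbers. For $u\in\R^Z_+$, put
\[
f(u)=\min_{j\in J}\,\bigl(u(P_j)-r_j\bigr),
\]
and let $J(u)$ be the set of indices attaining this minimum. The vector $u$ is
\begin{itemize}
\item \emph{exposed} if $f(u)+\sum_{i\in I}(\theta_i-u(T_i))^+<0$;
\item \emph{stuck} if there are no $u'\in\R^Z_+$ and $j\in J(u)\cap J(u')$ such
that $u'(Z)=u(Z)$ and $u'>u$ on $P_j$.
\end{itemize}
The \emph{spectrum} $\Sp(\tau)$ is the set of totals $u(Z)$ of the vectors that
are both exposed and stuck.
\end{defn}

Consider a finite family of tests on $Z$. Let $D$ be a non-empty finite set of
further players, and give each $d\in D$ a new partner $d'$. The player set $N$
consists of $Z$, $D$ and the partners. For each test $\tau$, choose pairwise
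disjoint non-empty sets $D^\tau_i\subseteq D$, one for each index $i$ of its
first list, and let $D^\tau$ be their union. Choose also positive numbers $H$
and $L_d$, $d\in D$. We require that
\begin{itemize}
\item[(a)] $D^\tau_i\not\subseteq D^{\tau'}$ for all $i$, whenever
$\tau\ne\tau'$;
\item[(b)] in every test, $\theta_i\le H$ and $\theta_i,r_j\le\min_dL_d$ for all
$i$ and $j$.
\end{itemize}
The generators are of four types, the last two being included for every test
$\tau$:
\begin{equation}\label{eq:gen}
\begin{array}{c|cccc}
\text{type}&1&2&3&4\\ \hline
B&Z&\{d,d'\}&T_i\cup D^\tau_i&P_j\cup D^\tau\\
w(B)&H&L_d&\theta_i&r_j
\end{array}
\end{equation}

\begin{prop}\label{prop:family}
Let $v$ be the game generated by~\eqref{eq:gen}, and put
$\Lambda=\sum_{d\in D}L_d$. Then $v(N)=H+\Lambda$ and
\[
\Sigma(v)=\Bigl\{\sigma+\Lambda\ \Bigm|\ \sigma\ge H,\
\sigma\notin\bigcup_\tau\Sp(\tau)\Bigr\}.
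\]
\end{prop}

The proof is in the appendix. An imputation violating a generator of type 1, 2
or 3 is dominated by extending an allocation of that generator to a core
element. This is the argument of Kikuta and Shapley~\cite{KS}, applied to
selected coalitions as in~\cite{SS}; condition (b) plays the part of the
dominant diagonal of~\cite{SR}. The extension can fail only for type~4, and the
spectra record when it does. Condition (a) keeps different tests from
interfering.

\subsection{Instability on an interval}

Split $Z$ into non-empty sets $Z_1$ and $Z_2$. A \emph{two-sided test} is one
with $I=J=\{1,2\}$ and $T_i=P_i=Z_i$.

\begin{lem}\label{lem:interval}
In a two-sided test, a vector $u$ with $u(Z)\ge|r_1-r_2|$ is stuck if and only
if $u(Z_1)-r_1=u(Z_2)-r_2$. If $0<\alpha<\beta$ and
\[
\theta_1=\theta_2=\frac{\alpha+\beta}{4},\qquad r_1=r_2=\frac{\beta}{2},
\]
then the spectrum is the open interval $(\alpha,\beta)$.
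\end{lem}

\begin{proof}
Suppose that the equality holds. If $j\in J(u')$ and $u'>u$ on $Z_j$, then
$f(u')>f(u)$. Both sums $u'(Z_1)$ and $u'(Z_2)$ then exceed those of $u$, so
$u'(Z)>u(Z)$. Hence $u$ is stuck.

Suppose instead that, say, $u(Z_1)-r_1<u(Z_2)-r_2$. Then $u(Z_2)>0$, since
otherwise $u(Z)<r_1-r_2$. Taking a small amount from $Z_2$ and spreading it
evenly over $Z_1$ shows that $u$ is not stuck.

For the stated parameters, the stuck vectors of total $\sigma$ are those with
$u(Z_1)=u(Z_2)=\sigma/2$. They are exposed if and only if
\[
\frac{\sigma}{2}+2\Bigl(\frac{\alpha+\beta}{4}-\frac{\sigma}{2}\Bigr)^{+}
=\frac12\max(\sigma,\ \alpha+\beta-\sigma)<\frac{\beta}{2},
\]
that is, if and only if $\alpha<\sigma<\beta$.
\end{proof}

This answers the prosperity question.

\begin{cor}\label{cor:six}
The game of Example~\ref{ex:six} has stability set $[21,22]\cup[26,\infty)$.
Core stability is a strong prosperity property of $n$-player games if and only
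if $n\le5$.
\end{cor}

\begin{proof}
The game is of the form~\eqref{eq:gen}, with $Z_1=\{p\}$, $Z_2=\{q\}$,
$D^\tau_1=\{a\}$, $D^\tau_2=\{b\}$ and $H=L_a=L_b=7$. Its only test is that of
Lemma~\ref{lem:interval} with $\alpha=8$ and $\beta=12$. As $\Lambda=14$,
Proposition~\ref{prop:family} gives the stability set. Adding players to $Z_1$
yields the same set for every $n\ge6$. The case $n\le5$ is
Proposition~\ref{prop:five}.
\end{proof}

The phenomenon does not depend on any coincidence between worths.

\begin{cor}
The six-player games whose stability set is not a half-line contain a non-empty
open set of games.
\end{cor}

\begin{proof}
Start from the game with the seven worths of Example~\ref{ex:six}, with worth
$0$ on singletons and $-1$ on the other non-empty proper coalitions. Take a
nearby game and subtract an additive game, so that singletons again have worth
$0$. A coalition of negative worth neither restricts the core nor allows
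domination. By Lemma~\ref{lem:dom}, the game has the same stability set as the
game generated by its seven perturbed worths.

Condition (b) is strict in Example~\ref{ex:six}, so
Proposition~\ref{prop:family} still applies. For $\sigma\in\{7.5,\,10\}$,
Lemma~\ref{lem:interval} gives a unique stuck vector of total $\sigma$, which
depends continuously on the worths. Before perturbation, the expression defining
exposure equals $1/4$ for $\sigma=7.5$ and $-1$ for $\sigma=10$. For small
perturbations, the core is therefore stable at $7.5+\Lambda$ and unstable at
$10+\Lambda$.
\end{proof}

\section{Characterization of stability sets}\label{sec:char}

Two-sided tests remove open intervals from a half-line, so they only produce
closed stability sets. To control the endpoints we need a test that removes a
single point.

\subsection{Instability at one point}

Let $J=\mathbb{Z}/36\mathbb{Z}$, viewed as a cycle. Give $j\in J$ the weight
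$\gamma_j=1$ if $j\equiv0,1\pmod4$, and $\gamma_j=-1$ otherwise, so that
$\gamma(J)=0$. Let $Z^*$ be the family of all sets $Q\subseteq J$ such that
\begin{itemize}
\item every element of $Q$ has exactly one of its two neighbours in $Q$;
\item $\gamma(Q)=2$.
\end{itemize}
The members of $Z^*$ will be players. We first check that there are enough of
them. Call two edges $\{i,i+1\}$ and $\{i',i'+1\}$ \emph{compatible} if the
cyclic distance between $i$ and $i'$ is at least~$3$. The first condition says
that $Q$ is a union of pairwise compatible edges.

\begin{lem}\label{lem:rich}
Every edge is contained in a member of $Z^*$. If $j,k\in J$ are at cyclic
distance at least $2$, then there are $Q,Q'\in Z^*$ with $j\in Q\subset Q'$ and
$k\in Q'\setminus Q$.
\end{lem}

\begin{proof}
Edges have weight $2$, $0$ or $-2$, and there are nine edges of each non-zero
weight. A given edge fails to be compatible with at most two edges of each
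non-zero weight, counting itself. So any family of at most four pairwise
compatible edges can be extended by an edge of weight $2$, or by an edge of
weight $-2$, as we please.

Let $g,g'$ be compatible edges. Extend the family $\{g,g'\}$ by at most two
edges of weight $2$, so that these and $g$ form a set $Q$ of weight $2$. If
$\gamma(g')\ne0$, extend it once more by an edge of weight $-\gamma(g')$. The
union $Q'$ of all the edges has weight $2$. Thus $Q,Q'\in Z^*$, with
$g\subseteq Q\subset Q'$ and $g'\subseteq Q'\setminus Q$.

Every edge is compatible with some other edge, which gives the first assertion.
For the second, write $k=j\pm s$ with $2\le s\le18$. If $k=j+s$, take
$g=\{j-1,j\}$ and $g'=\{k,k+1\}$. If $k=j-s$, take $g=\{j,j+1\}$ and
$g'=\{k-1,k\}$.
\end{proof}

For $j\in J$, put
\[
P_j=\{Q\in Z^*\mid j\notin Q\}.
\]
A member of $Z^*$ containing $\{j+1,j+2\}$ lies in $P_j$, and one containing
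$\{j,j+1\}$ does not. So $P_j$ is a non-empty proper subset of $Z^*$. The two
conditions defining $Z^*$ give, for all $h\in\R^{Z^*}$ and $j\in J$,
\begin{gather}
h(Z^*)=h(P_j)+h(P_{j-1}\setminus P_j)+h(P_{j+1}\setminus P_j),\label{eq:part}\\
\sum_{k\in J}\gamma_k\,h(P_k)=\sum_{Q\in Z^*}h_Q\,\gamma(J\setminus Q)
=-2\,h(Z^*).\label{eq:sum}
\end{gather}

Given $\alpha>0$, put $\zeta=\alpha/|Z^*|$ and define a test $\tau_\alpha$ on
$Z^*$ as follows. Its first list contains every singleton of $Z^*$ twice, always
with $\theta_i=\zeta$. Its second list consists of the sets $P_j$, with
$r_j=\zeta\,(|P_j|+1)$.

\begin{prop}\label{prop:point}
The spectrum of $\tau_\alpha$ is $\{\alpha\}$.
\end{prop}

\begin{proof}
For $u=\zeta\one+h$ we have $f(u)=\min_jh(P_j)-\zeta$, and $J(u)$ is the set of
indices minimizing $h(P_j)$.

The vector $\zeta\one$ has total $\alpha$ and is exposed. To see that it is
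stuck, let $u'=\zeta\one+h$, with $j\in J(u')$ and $h>0$ on $P_j$. For every
$k\in J$,
\[
h(P_k\setminus P_j)=h(P_k)-h(P_k\cap P_j)\ge h(P_j)-h(P_k\cap P_j)\ge0.
\]
Equation~\eqref{eq:part} gives $h(Z^*)>0$, so $u'(Z^*)\neq\alpha$. Hence
$\alpha\in\Sp(\tau_\alpha)$.

Conversely, let $u=\zeta\one+h$ be exposed, with $u(Z^*)\ne\alpha$. We show that
$u$ is not stuck. Put $\Delta=\sum_Q(\zeta-u_Q)^+$. Then $f(u)\ge-\Delta-\zeta$,
while exposure means $f(u)+2\Delta<0$. So $\Delta<\zeta$, and all coordinates of
$u$ are positive. Next, $J(u)\ne J$. Otherwise all the sums $h(P_k)$ would be
equal, and~\eqref{eq:sum} together with $\gamma(J)=0$ would give $h(Z^*)=0$. We
can therefore choose $j\in J(u)$ with $j+1\notin J(u)$.

Consider moving one unit of payoff from a player $Q'$ to a player $Q$, where $Q$
and $Q'$ both contain $j$. No member of $P_j$ is affected. The total of $P_k$
rises by $1$ if $k\in Q'\setminus Q$, falls by $1$ if $k\in Q\setminus Q'$, and
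is unchanged otherwise. Lemma~\ref{lem:rich} provides the following transfers of
this kind.
\begin{itemize}
\item For each $k\notin\{j-1,j,j+1\}$, there is a transfer $e^k$ that raises the
total of $P_k$ by $1$ and lowers the total of no $P_l$.
\item Taking $Q'\supseteq\{j-1,j\}$ and $Q\supseteq\{j,j+1\}$ gives a transfer
$e^{j-1}$ that raises the total of $P_{j-1}$ by $1$.
\end{itemize}
The vector $e'=e^{j-1}+2\sum_{k\notin\{j-1,j,j+1\}}e^k$ has total $0$ and
vanishes on $P_j$, and $e'(P_k)\ge1$ for all $k\notin\{j,j+1\}$. Add a large
multiple of $e'$ to any vector of total $0$ that is positive on $P_j$. This
gives a vector $e$ with
\[
e(Z^*)=0,\qquad e>0\text{ on }P_j,\qquad
e(P_k)\ge e(P_j)\ \text{ for all }k\ne j+1.
\]
For small $\varepsilon>0$, the vector $u'=u+\varepsilon e$ is non-negative, and
$j\in J(u')$ because $j+1\notin J(u)$. So $u$ is not stuck.
\end{proof}

\subsection{The general case}

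We can now prove the converse of Proposition~\ref{prop:form}.

\begin{theorem}\label{thm:main}
A set $E\subseteq\R$ is the stability set of a game if and only if it is a
finite union of intervals, bounded below and unbounded above. Moreover, let $E$
be such a set, with $m$ connected components.
\begin{enumerate}
\item There is a totally balanced game $v$ with $O(1+\log m)$ players such that
$v(N)=\inf E$ and $\Sigma(v)=E$.
\item If $E$ is closed, such a game exists with any number $n\ge4k+2$ of
players, where $k\ge1$ satisfies $\binom{k}{\lceil k/2\rceil}\ge m-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is contained in Proposition~\ref{prop:form}. For the converse, adding
an additive game preserves total balancedness and translates $v(N)$ and
$\Sigma(v)$ by the same amount. It is thus enough to realize a translate of $E$.
Choosing $H>0$ large, we may assume that $\inf E=H$ and that
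$F=[H,\infty)\setminus E$ is contained in $[H,2H]$.

The set $F$ is a union of $M\le3m$ open intervals and single points. Take
$Z=Z^*$. By Lemma~\ref{lem:interval} and Proposition~\ref{prop:point}, each of
these pieces is the spectrum of a test on $Z$. In all these tests
$\theta_i\le H$, since $F\subseteq[H,2H]$. Each first list has at most
$c=2|Z^*|$ entries, which we index by $1,2,\dots$

Choose the least $k\ge1$ with $\binom{k}{\lceil k/2\rceil}\ge M$, and assign to
the tests distinct sets $R_\tau\subseteq\{1,\dots,k\}$ of size
$\lceil k/2\rceil$. Put
\[
D=\{1,\dots,c\}\times\{1,\dots,k\},\qquad D^\tau_i=\{i\}\times R_\tau.
\]
No set $R_\tau$ contains another, so (a) holds. Condition (b) holds if the $L_d$
are large enough. By Proposition~\ref{prop:family}, the generated game has
stability set $E+\Lambda$, and $v(N)=H+\Lambda$. It has $|Z^*|+2ck$ players.
Here $|Z^*|$ and $c$ are absolute constants, and $k=O(1+\log m)$ because
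$\binom{k}{\lceil k/2\rceil}\ge2^k/(k+1)$.

If $E$ is closed, $F$ is a union of $m-1$ open intervals, and only two-sided
tests are needed. The construction then works with $M=m-1$, with $c=2$, with any
$k$ as in (2), and with any set $Z$ of at least two players. It uses $|Z|+4k$
players.
\end{proof}

\begin{exmp}
In Example~\ref{ex:six}, replace the worths $7,5,6$ by $4,3,4$ respectively.
Then $H=\alpha=4$ and $\beta=\Lambda=8$, so the stability set is
$\{12\}\cup[16,\infty)$. The core is stable at the first worth for which it is
non-empty, and unstable after every small increase.
\end{exmp}

The logarithmic number of players cannot be improved by more than a constant
factor. Indeed, let $E$ have $2m-1$ boundary points that are linearly
independent over $\mathbb{Q}$. If $E$ is the stability set of an $n$-player
game, then $2^n-2\ge2m-1$ by Proposition~\ref{prop:form}.

Read in the other direction, Theorem~\ref{thm:main}(2) shows that stability can
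be lost and regained exponentially often. With Proposition~\ref{prop:form}, it
gives the following bounds.

\begin{cor}\label{cor:count}
Let $\mu(n)$ be the largest number of components of the stability set of an
$n$-player game. For $n\ge6$ and $k=\lfloor(n-2)/4\rfloor$,
\[
\binom{k}{\lceil k/2\rceil}+1\ \le\ \mu(n)\ \le\ 2^{O(n^3)}.
\]
\end{cor}

\section{Conclusion}

Up to five players, core stability is governed by a threshold on the worth of
the grand coalition. From six players on it is not, even for totally balanced
games. In particular, no weakening of the conditions of Figure~\ref{fig:known}
that is preserved when this worth increases can be equivalent to stability. When
the number of players is unrestricted, the only constraints on a stability set
are that it is bounded below, is unbounded above and has finitely many
components.

Some quantitative questions remain. The bounds of Corollary~\ref{cor:count} are
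far apart. The set $Z^*$ is very large, and we do not know the least number of
players for which a stability set can fail to be closed. It would also be useful
to know in which classes of games arising from combinatorial optimization a
stable core can be destabilized in this way.

\section*{Appendix}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:form}}]
Put $t_*=\sum_iv(\{i\})$. The core is empty for $t<t_*$, so $\Sigma(v)$ is
bounded below.

The polyhedron $U$ has recession cone $\R^N_+$, so $U=K+\R^N_+$ for a polytope
$K$. Let $t\ge\max_{x\in K}x(N)$, so that $C_t\ne\emptyset$, and let
$y\in I_t\setminus C_t$. Take the least $s$ with $y+s\one\in U$. Then $s>0$, and
$(y+s\one)(S)=v(S)$ for some non-empty $S\subsetneq N$. Choose $x\in K$ with
$x\le y+s\one$. Since $x(S)\ge v(S)$, these two vectors agree on $S$. Adding
$t-x(N)$ to a coordinate of $x$ outside $S$ gives an element of $C_t$ dominating
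$y$. Hence $\Sigma(v)$ contains a half-line.

Next, let $Y$ be the set of all $y\in\R^N$ such that, for $t=y(N)$, the vector
$y$ lies in $I_t\setminus C_t$ and is dominated by no element of $C_t$. As
$I_t\neq\emptyset$ for $t\ge t_*$, we have
\begin{equation}\label{eq:proj}
\Sigma(v)=[t_*,\infty)\setminus\{y(N)\mid y\in Y\}.
\end{equation}
For fixed $S$, an imputation $y$ is dominated via $S$ by a core element exactly
when the system
\[
x\in U,\qquad x(N)=y(N),\qquad x(S)\le v(S),\qquad x>y\text{ on }S
\]
has a solution $x$. Write it as $Ax\ge b(y)$, with some of the $O(2^n)$ rows
strict. The matrix $A$ is integral and does not depend on $y$.

By Motzkin's transposition theorem~\cite{Schrijver}, the system has no solution
if and only if some $\lambda\ge0$ with $\lambda^{\top}A=0$ either has
$\lambda^{\top}b(y)>0$, or has $\lambda^{\top}b(y)=0$ and a positive entry on a
strict row. Decomposing $\lambda$ shows that it suffices to consider the extreme
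rays of the cone $\{\lambda\ge0\mid\lambda^{\top}A=0\}$. These rays are
rational, and each is determined by its support, which has at most $n+1$
elements.

Collect the resulting functions $\lambda^{\top}b(y)$ for all $S$, together with
the functions $y(S)-v(S)$ for $S\subsetneq N$. We obtain $q=2^{O(n^2)}$ affine
functions whose signs determine whether $y\in Y$. Their linear parts are
rational, and their constant terms lie in the rational span $W$ of the worths
$v(S)$, $S\subsetneq N$. They cut $\R^N$ into at most
$\sum_{i=0}^n2^i\binom qi=2^{O(n^3)}$ convex cells of constant signs.

The set $Y$ is a union of cells, and $y\mapsto y(N)$ maps each cell onto an
interval. A finite endpoint of this interval is the value of a linear program
with rational matrix and objective, and with right-hand side in $W$. By duality
it lies in $W$. The remaining assertions now follow from~\eqref{eq:proj}.
\end{proof}

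\begin{proof}[\textbf{Proof of Proposition~\ref{prop:family}}]
Call a player $d\in D$ \emph{saturated} in a vector $x$ if $x_d=L_d$. We shall
specify vectors by giving non-negative payoffs on $Z$, and payoffs
$x_d\in[0,L_d]$ on a part of $D$. To \emph{complete} such data is to saturate
the rest of $D$, and to put $x_{d'}=L_d-x_d$ for all $d\in D$. A completed
vector $x$ is non-negative and has three properties.
\begin{itemize}
\item It satisfies the generators of type 2 with equality, and
$x(N)=x(Z)+\Lambda$.
\item By (b), it satisfies every generator of type 3 or 4 that contains a
saturated player.
\item If the specified part of $D$ lies in $D^\tau$, then by (a) it satisfies
all generators belonging to tests other than $\tau$.
\end{itemize}

The generators of types 1 and 2 partition $N$, so every $x\in U$ has
\begin{equation}\label{eq:budget}
x(N)\ge x(Z)+\Lambda\ge H+\Lambda.
\end{equation}
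Completing any vector of total $H$ on $Z$ gives an element of $U$ attaining this
bound. Hence $v(N)=H+\Lambda$, and $C_t\neq\emptyset$ exactly when
$t\ge H+\Lambda$. From now on, $t=\sigma+\Lambda$ with $\sigma\ge H$.

\medskip\noindent\emph{The core is not stable if $\sigma\in\Sp(\tau)$ for some
$\tau$.}
Let $u$ be exposed and stuck for $\tau$, with $u(Z)=\sigma$. Choose $c$ with
\[
\sum_{i\in I}(\theta_i-u(T_i))^+\le c<-f(u),
\]
so close to $-f(u)$ that $u(P_j)+c\ge r_j$ for all $j\notin J(u)$. Put $y=u$ on
$Z$. Distribute $c$ over $D^\tau$ in non-negative amounts, with
$y(D_i^\tau)\ge(\theta_i-u(T_i))^+$ for all $i$. Since $c<\max_jr_j\le L_d$, we
can complete these data to an imputation $y\in I_t$. The generators it violates
are exactly the sets $P_j\cup D^\tau$ with $j\in J(u)$. In particular,
$y\notin C_t$.

Suppose that \eqref{eq:dom} holds for one of them, and let $u'$ be the
restriction of $x$ to $Z$. The vector $x$ satisfies all the generators
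$P_k\cup D^\tau$, with equality for $k=j$, so $j\in J(u')$. Also $u'>u$ on
$P_j$, and $u'(Z)\le\sigma$ by~\eqref{eq:budget}. Adding $\sigma-u'(Z)$ to a
coordinate outside $P_j$ preserves the first two properties. This contradicts
the fact that $u$ is stuck. By Lemma~\ref{lem:dom}, no element of $C_t$
dominates $y$.

\medskip\noindent\emph{The core is stable if $\sigma$ lies in no spectrum.}
Let $y\in I_t\setminus C_t$. Then $y\ge0$, and $y$ violates some generator. In
each of the following cases we find $B$ and $x$ as in~\eqref{eq:dom}.

\smallskip\noindent\emph{Case 1: $y$ violates $B=Z$.}
Choose $x>y$ on $Z$ with $x(Z)=H$, and complete. All of $D$ is saturated, so
$x\in U$, and $x(N)=H+\Lambda\le t$.

\smallskip\noindent\emph{Case 2: $y$ violates $B=\{d,d'\}$.}
Choose $x_d$ with $y_d<x_d<L_d-y_{d'}$. By disjointness and (a), at most one of
the sets $D^\tau_i$ equals $\{d\}$. If there is one, give $H$ to a player of the
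corresponding set $T_i$. Otherwise give $H$ to any player of $Z$. Give $0$ to
the rest of $Z$, and complete. The exceptional generator $T_i\cup\{d\}$, if
present, is satisfied because $\theta_i\le H$. Every other generator of type 3
contains a saturated player. So does every generator of type 4, since $|I|\ge2$.
Hence $x\in U$, with $x(N)=H+\Lambda\le t$ and $x>y$ on $B$.

\smallskip\noindent\emph{Case 3: $y$ violates $B=T_i\cup D_i^\tau$.}
Choose $x>y$ on $B$ with $x(B)=\theta_i$. By (b), $x(T_i)\le H$ and $x_d\le L_d$
on $D^\tau_i$. Distribute $H-x(T_i)$ over the non-empty set $Z\setminus T_i$,
and complete. By disjointness, (a) and $|I|\ge2$, every generator of type 3 or 4
other than $B$ contains a saturated player. Again $x\in U$ and
$x(N)=H+\Lambda\le t$.

\smallskip\noindent\emph{Case 4: $y$ satisfies all generators of types 1, 2 and
3.}
Then $y$ violates a generator of type 4, belonging to some test $\tau$. Let $u$
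be the restriction of $y$ to $Z$. We have $H\le u(Z)\le\sigma$ and
\[
\delta=-f(u)-y(D^\tau)>0.
\]
Since $y(D_i^\tau)\ge(\theta_i-u(T_i))^+$ for all $i$, the vector $u$ is
exposed. We claim that there are $u'\in\R^Z_+$ and $j$ with
\[
H\le u'(Z)\le\sigma,\qquad j\in J(u)\cap J(u'),\qquad u'>u\text{ on }P_j.
\]
If $u(Z)=\sigma$, then $u$ is not stuck, because $\sigma\notin\Sp(\tau)$, and the
claim follows. If $u(Z)<\sigma$, take $u'=u+\eta\one$ with $\eta>0$ so small
that $u'(Z)\le\sigma$ and $J(u')\subseteq J(u)$, and take any $j\in J(u')$.

Let $B=P_j\cup D^\tau$. For $0<\varepsilon<1$, put
\[
u^\varepsilon=(1-\varepsilon)u+\varepsilon u',\qquad
\delta_\varepsilon=r_j-u^\varepsilon(P_j)-y(D^\tau).
\]
Then $j\in J(u^\varepsilon)$, and $\delta_\varepsilon\to\delta>0$ as
$\varepsilon\to0$. Define
\[
x=u^\varepsilon\text{ on }Z,\qquad
x_d=y_d+\frac{\delta_\varepsilon}{|D^\tau|}\ \text{ for }d\in D^\tau.
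\]
For small $\varepsilon$ we have $x>y$ on $B$ and $x(B)=r_j$. In particular
$x_d\le r_j\le L_d$ on $D^\tau$, so we can complete. As $H\le x(Z)\le\sigma$,
the generator $Z$ is satisfied and $x(N)\le t$.

Only the generators of the test $\tau$ remain to be checked. Those of type 4 are
satisfied because $x(B)=r_j$ and $j\in J(u^\varepsilon)$. For those of type 3,
\[
\lim_{\varepsilon\to0}x(T_i\cup D_i^\tau)
=y(T_i\cup D_i^\tau)+\delta\,\frac{|D^\tau_i|}{|D^\tau|}>\theta_i,
\]
so they are satisfied for small $\varepsilon$. Thus $x\in U$.

\smallskip
In all four cases, Lemma~\ref{lem:dom} shows that $y$ is dominated by an element
of $C_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRP} A.~K. Biswas, G. Ravindran and T. Parthasarathy, Stability and
largeness of core for symmetric games, \emph{Internat. J. Game Theory} 29
(2000), 11--22.

\bibitem{EF} A. Est\'evez-Fern\'andez, New characterizations for largeness of
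the core, \emph{Games Econom. Behav.} 76 (2012), 160--180.

\bibitem{GPR} J.~R.~G. van Gellekom, J.~A.~M. Potters and J.~H. Reijnierse,
Prosperity properties of TU-games, \emph{Internat. J. Game Theory} 28 (1999),
211--227.

\bibitem{Gillies} D.~B. Gillies, Solutions to general non-zero-sum games, in
\emph{Contributions to the Theory of Games IV}, Princeton University Press,
1959, 47--85.

\bibitem{GS} M. Grabisch and P. Sudh\"olter, Characterization of TU games with
stable cores by nested balancedness, \emph{Math. Program.} 203 (2024),
801--826.

\bibitem{KS} K. Kikuta and L.~S. Shapley, Core stability in $n$-person games,
manuscript, 1986.

\bibitem{Lucas} W.~F. Lucas, A game with no solution, \emph{Bull. Amer. Math.
Soc.} 74 (1968), 237--239.

\bibitem{vNM} J. von Neumann and O. Morgenstern, \emph{Theory of Games and
Economic Behavior}, Princeton University Press, 1944.

\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer
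Programming}, Wiley, 1986.

\bibitem{Shapley} L.~S. Shapley, Cores of convex games, \emph{Internat. J. Game
Theory} 1 (1971), 11--26.

\bibitem{ShSh} L.~S. Shapley and M. Shubik, On market games, \emph{J. Econom.
Theory} 1 (1969), 9--25.

\bibitem{Sharkey} W.~W. Sharkey, Cooperative games with large cores,
\emph{Internat. J. Game Theory} 11 (1982), 175--182.

\bibitem{SS} E. Shellshear and P. Sudh\"olter, On core stability, vital
coalitions, and extendability, \emph{Games Econom. Behav.} 67 (2009), 633--644.

\bibitem{SR} T. Solymosi and T.~E.~S. Raghavan, Assignment games with stable
core, \emph{Internat. J. Game Theory} 30 (2001), 177--185.

\end{thebibliography}

\end{document}
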